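\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}
\usepackage{cite}

\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\dd}{\mathop{}\!\mathrm d}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cX}{\mathcal X}
\newcommand{\cK}{\mathcal K}
\newcommand{\cI}{\mathcal I}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\newcommand{\bA}{\mathbf A}
\newcommand{\bs}{\mathbf s}
\newcommand{\sm}{\mathsf m}
\newcommand{\sk}{\mathsf c}
\newcommand{\ee}{\mathrm e}
\newcommand{\ii}{\mathrm i}
\renewcommand{\Re}{\operatorname{Re}}

\title[Universal dynamics in a predator--prey model]{Universal dynamics in a one-dimensional predator--prey model with diffusion and spatial heterogeneity}
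\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study which long-time dynamics can occur in the diffusive Lotka--Volterra predator--prey system on an interval with Neumann boundary conditions. This system has at most one positive equilibrium, and Lou and Xin recently showed that it can nevertheless have periodic solutions. We prove that every flow without rest points on a closed manifold occurs on an exponentially attracting invariant manifold of positive solutions, up to an arbitrarily small $C^k$ error and a constant rescaling of time. Only the two growth rates need to depend on position, the diffusion rates are arbitrary, and the unique positive equilibrium can be kept linearly stable. In particular, the system can have robust chaotic attractors of arbitrarily high dimension and arbitrarily many stable cycles. The absence of rest points is also necessary, unless the manifold has Euler characteristic $\pm1$.
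\vspace{1em}

\textbf{Keywords}: predator--prey system, spatial heterogeneity, invariant manifold, realization of vector fields, chaos.

\textbf{AMS Subject Classification}: 35K57, 35B42, 37D10, 34K19, 92D25.
\end{abstract}

\maketitle

\section{Introduction and Main Results}

The equations of Lotka \cite{Lotka} and Volterra \cite{Volterra} are the simplest description of a predator and its prey. Since the work of Skellam \cite{Skellam}, movement has usually been included by adding diffusion; see \cite{CC,LamLou}. If the habitat is closed and uniform and both species are self-limited, diffusion produces no new behavior: a Lyapunov functional shows that the positive equilibrium, when it exists, attracts all positive solutions \cite{dMR}. Real habitats are not uniform, and a basic problem is to find out how much of this simplicity survives when the coefficients depend on position.

We consider the system
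\begin{equation}
\left\{
\begin{aligned}
&u_t=d\,u_{xx}+u(r-au-bv), &&t>0,\quad x\in(0,1),\\
&v_t=D\,v_{xx}+v(m+cu-ev), &&t>0,\quad x\in(0,1),\\
&u_x=v_x=0, &&t>0,\quad x\in\{0,1\},
\end{aligned}
\right.
\label{eq:model}
\end{equation}
for a prey density $u$ and a predator density $v$. The diffusion rates $d,D$ are positive constants. The growth rates $r,m$ and the interaction coefficients $a,b,c,e$ are continuous functions of $x$, and
\begin{equation}
a,b,c,e>0\quad\text{on }[0,1].
\label{eq:positive}
\end{equation}

On an interval, this system is subject to a strong constraint. L\'opez-G\'omez and Pardo \cite[Section~4]{LGP} proved that \eqref{eq:model} has at most one positive equilibrium and that zero is never an eigenvalue of its linearization; see \cite{LGMH} for a recent account of uniqueness. Lou and Xin \cite{LouXin} showed that uniqueness does not imply stability. They constructed heterogeneous coefficients for which the equilibrium undergoes a Hopf bifurcation, and so obtained periodic solutions of small amplitude.

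This leaves the question of what else the system can do. It could have been that equilibria and cycles are essentially the only outcomes. Bounded solutions of scalar parabolic equations on an interval converge \cite{Matano}, and monotone cyclic feedback systems with delay satisfy a Poincar\'e--Bendixson theorem \cite{MPS}. We show that no restriction of this kind holds for \eqref{eq:model}.

Let $S(t)$ be the semiflow of \eqref{eq:model} on the set $\cX_+$ of strictly positive pairs in $\cX:=C([0,1])^2$. Let $M$ be a closed manifold, that is, a smooth compact manifold without boundary, not necessarily connected. Let $Y$ be a $C^k$ vector field on $M$, $k\ge1$, with flow $\Phi_Y^t$. We say that \eqref{eq:model} \emph{realizes} $Y$ if there are a constant $\delta>0$ and a $C^{k+1}$ embedding $\iota:M\to\cX_+$ such that
\[
S(t)\iota(p)=\iota\bigl(\Phi_Y^{\delta t}(p)\bigr),\qquad p\in M,\quad t\ge0.
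\]

\begin{theorem}[Universality]
\label{thm:main}
Fix positive constants $d,D,a,b,c$. Let $X$ be a smooth vector field without zeros on a closed manifold $M$, and let $k\ge1$ and $\varepsilon>0$. For every sufficiently small constant $e>0$ there exist $r,m\in C^\infty([0,1])$ with the following properties.
\begin{enumerate}
\item System \eqref{eq:model} realizes a vector field $Y$ with $\|Y-X\|_{C^k}<\varepsilon$.
\item The invariant manifold $\iota(M)$ is attracting: every solution starting in some neighborhood of it approaches a solution on $\iota(M)$ at an exponential rate.
\item System \eqref{eq:model} has exactly one positive equilibrium, and this equilibrium is linearly asymptotically stable.
\end{enumerate}
\end{theorem}

Together with the theorem of L\'opez-G\'omez and Pardo, this determines the flows that the model can produce.

\begin{theorem}[Rest points are the only obstruction]
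\label{thm:sharp}
Let $X$ be a smooth vector field on a closed manifold of positive dimension whose Euler characteristic is not $\pm1$, and let $k\ge1$. The following are equivalent.
\begin{enumerate}
\item $X$ is a $C^k$ limit of vector fields realized by systems \eqref{eq:model} with continuous coefficients satisfying \eqref{eq:positive}.
\item $X$ is a $C^k$ limit of vector fields without zeros.
\end{enumerate}
\end{theorem}

The error in Theorem~\ref{thm:main} does not affect properties that are stable under perturbation.

\begin{corollary}[Chaos and multiple cycles]
\label{cor:chaos}
Fix positive constants $d,D,a,b,c$ and an integer $n\ge1$. For all small $e>0$, each of the following occurs for suitable smooth $r,m$, while the unique positive equilibrium is linearly asymptotically stable.
\begin{enumerate}
\item There is an attracting invariant manifold carrying a transitive Anosov flow with $n$ unstable directions. In particular, the topological entropy is positive.
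\item There are at least $n$ orbitally asymptotically stable, nonstationary positive periodic orbits.
\end{enumerate}
Both properties persist under small perturbations of the six coefficients in $C([0,1])$.
\end{corollary}

Applied to suspensions, Theorem~\ref{thm:main} also approximates every diffeomorphism of a closed manifold by return maps of \eqref{eq:model}. It covers flows with no global cross-section as well, such as geodesic flows of hyperbolic surfaces. The attraction that we prove is local, and the bound on $e$ depends on $X$, $k$ and $\varepsilon$. We do not decide which flows with exactly one rest point can be realized.

Realization theorems have a long history. Smale \cite{Smale} embedded arbitrary flows in competitive systems with many species and freely chosen kinetics. For parabolic equations, see Pol\'a\v cik \cite{Polacik}, Dancer and Pol\'a\v cik \cite{DP} and Vakulenko \cite{Vakulenko}, whose realization results use two or more space dimensions, and Fiedler and Pol\'a\v cik \cite{FP}, who add a nonlocal term on an interval. A method that realizes arbitrary vector fields cannot apply to \eqref{eq:model}, since it would produce several equilibria. The proof has to use the absence of zeros.

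Our starting point is taken from \cite{LouXin}: the growth rates are recovered from prescribed profiles, the prey is confined to weakly connected regions, and the predator is well mixed. We arrange these regions in long chains. The predator then obeys, approximately, a scalar delay equation with \emph{monotone negative} feedback. The main step is to realize $X$ by such an equation. Since $X$ has no zeros, a point of $M$ can be encoded in the amplitudes of a signal that oscillates rapidly along every orbit. The histories of this signal then map into a hypersurface that is spacelike for a cone of positive functionals. Solving the wave equation from this hypersurface writes the required feedback as a superposition of functions of positive functionals. A strong linear feedback at low frequencies makes these functions monotone.

Several ingredients are classical. These are delay coordinates \cite{Takens}, rapid oscillations in the manner of Nash \cite{Nash}, unordered hypersurfaces as in \cite{Smale}, plane wave decompositions \cite{John}, approximation by sigmoids \cite{Cybenko}, the replacement of delays by chains \cite{MacDonald}, and the reduction of a parabolic equation to a patch model as in \cite{CP}.

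The rest of the paper has three parts. Section~\ref{sec:prep} collects the facts on attracting manifolds and plane waves that we need. Section~\ref{sec:delay} realizes $X$ by a delay equation. Section~\ref{sec:proof} passes from this equation to a patch model and then to \eqref{eq:model}, which proves the results above.

\section{Attracting Manifolds and Plane Waves}
\label{sec:prep}

This section contains two tools. Throughout the paper, $q:=k+1$.

\subsection{Persistence of attracting manifolds}

Let $f$ be a $C^q$ map from an open subset of a Banach space $E$ into $E$. Let $\iota:M\to E$ be a $C^q$ embedding such that $f\circ\iota=\iota\circ f_M$ for a diffeomorphism $f_M$ of $M$. Write $T_p$ for the tangent space of $\iota(M)$ at $\iota(p)$. The derivative $Df^n(\iota(p))$ induces an operator $E/T_p\to E/T_{f_M^n(p)}$, and we let $\nu_n$ be the supremum over $p$ of its norm. We call $\iota$ \emph{$q$-attracting} for $f$ if
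\begin{equation}
\nu_n\max\{1,\|Df_M^{-n}\|_\infty\}^q\longrightarrow0\qquad(n\to\infty).
\label{eq:attracting}
\end{equation}
When $M$ is a point, this says that the derivative at a fixed point has spectral radius less than one.

In a continuous splitting of $E$ along $\iota(M)$, the derivative of $f$ is block triangular. By \eqref{eq:attracting}, the off-diagonal block can be removed by a convergent series. Thus $\iota(M)$ is $q$-normally hyperbolic with no unstable directions, and the following standard theorem applies. See \cite[Theorem~4.1]{HPS} for diffeomorphisms, and \cite[Section~14]{Ruelle} and \cite{BLZ1,BLZ2} for noninvertible maps and semiflows in Banach spaces.

\begin{lemma}[Persistence]
\label{lem:persistence}
Let $\iota$ be $q$-attracting for $f$. Every orbit starting in some neighborhood of $\iota(M)$ approaches an orbit on $\iota(M)$ at a uniform exponential rate. If $f_n\to f$ in $C^q$ on a neighborhood of $\iota(M)$, then for large $n$ the map $f_n$ has a $q$-attracting embedding $\iota_n$, and $\iota_n\to\iota$ in $C^q$.
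\end{lemma}

We call a semiflow \emph{regular} if it is jointly continuous for $t\ge0$ and jointly smooth for $t>0$. This includes \eqref{eq:model} and smooth ordinary differential equations.

\begin{lemma}[From maps to flows]
\label{lem:transfer}
\leavevmode
\begin{enumerate}
\item[(i)] Let $f_1,f_2$ be $C^q$ maps. If $\iota$ is $q$-attracting for $f_2\circ f_1$, then $f_1\circ\iota$ is $q$-attracting for $f_1\circ f_2$.
\item[(ii)] If $\iota$ is $q$-attracting for the time-$\tau$ map of a regular semiflow $S$, then $S(t)\circ\iota=\iota\circ\Phi_Y^t$ for a $C^k$ vector field $Y$, called the induced field.
\item[(iii)] Suppose that maps $S_0(t)$ satisfy $S_0(t)\circ\iota=\iota\circ\Phi_Y^t$ with $Y\in C^k$, and that $\iota$ is $q$-attracting for $S_0(\tau)$. Let $S_n$ be regular semiflows with $S_n(t)\to S_0(t)$ in $C^q$ near $\iota(M)$, uniformly for $t$ near $\tau$. Then the fields $Y_n$ induced on $\iota_n(M)$ converge to $Y$ in $C^k$.
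\end{enumerate}
\end{lemma}

\begin{proof}
(i) Since $f_2\circ f_1\circ\iota$ is an embedding, so is $f_1\circ\iota$. The maps $f_1,f_2$ send the two manifolds onto each other, and $(f_1f_2)^{n+1}=f_1(f_2f_1)^nf_2$. This gives \eqref{eq:attracting}.

(ii) For small $t$, the compact set $S(t)\iota(M)$ is close to $\iota(M)$ and is mapped onto itself by $S(\tau)$. By uniform attraction it lies in $\iota(M)$. Hence $\iota^{-1}S(t)\iota$ is a semiflow on $M$, of class $C^q$ for $t>0$. Its time-$\tau$ map is a diffeomorphism, so it extends to a $C^q$ flow.

(iii) Let $\vartheta$ be a smooth probability density supported close to $\tau$, and put $O_n:=\int\vartheta(t)S_n(t)\iota_n\dd t$. Then
\[
DO_n\,Y_n=-\int\vartheta'(t)S_n(t)\iota_n\dd t.
\]
Both $O_n$ and the right-hand side converge in $C^q$, and the same identity holds for their limits and $Y$. The limit of $O_n$ is $C^1$-close to $\iota\circ\Phi_Y^\tau$, so it is an immersion. Solving for $Y_n$ proves the claim.
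\end{proof}

We shall obtain convergence in $C^q$ by interpolation. Suppose that a family of maps $f$ between Banach spaces has derivatives of each order uniformly bounded on a ball. The Landau--Kolmogorov inequality along lines, followed by polarization, gives
\begin{equation}
\|f\|_{C^q}\le C\|f\|_{C^0}^{2/3},
\label{eq:interpolation}
\end{equation}
where the norm on the left is taken on the concentric ball of half the radius.

\subsection{Plane waves with prescribed data on a hypersurface}

Fix an integer $J\ge1$ and set $\sigma:=q+J+4$. Points of $\R^{2J}\times\R$ are written $(z,\ell)$.

\begin{lemma}[Extension by plane waves]
\label{lem:waves}
Let $G_0,H\in C^\sigma(\R^{2J})$ be supported in a fixed ball, with $\|H\|_{C^\sigma}\le1$ and $|H|,|\nabla H|\le1/2$. There is $G\in C^{q+1}(\R^{2J}\times\R)$, bounded together with its derivatives, such that
\begin{equation}
G=G_0,\qquad \nabla_zG=\nabla G_0,\qquad \partial_\ell G=0
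\qquad\text{on }\{\ell=H(z)\}.
\label{eq:jet}
\end{equation}
Moreover, $G$ is a limit, in $C^q$ on compact sets, of finite sums
\begin{equation}
\sum_l c_l\cos\bigl(\lambda_l(\mathbf n_l\cdot z+\ell)+t_l\bigr),
\qquad |\mathbf n_l|=1,\quad \lambda_l\ge0,\quad
\sum_l|c_l|\lambda_l\le C\|G_0\|_{C^\sigma},
\label{eq:waves}
\end{equation}
where $C$ depends only on $q$, $J$ and the ball.
\end{lemma}

\begin{proof}
We solve $G_{\ell\ell}=\Delta_zG$ with Cauchy data on the spacelike hypersurface $\ell=H(z)$. Writing $G(z,\ell)=\widetilde G(z,t)$ with $t=\ell-H(z)$, the problem becomes
\[
(1-|\nabla H|^2)\widetilde G_{tt}+2\nabla H\cdot\nabla\widetilde G_t
+(\Delta H)\widetilde G_t=\Delta\widetilde G,
\qquad \widetilde G(\cdot,0)=G_0,\quad\widetilde G_t(\cdot,0)=0.
\]
This equation is strictly hyperbolic, with coefficients bounded in $C^{\sigma-2}$. The energy estimates bound $\widetilde G$ in $H^{\sigma-2}(\{|t|<2\})$ by $C\|G_0\|_{C^\sigma}$. Hence $G$ satisfies the same bound on $\{|\ell|<1\}$, where its support lies in a fixed compact set. The Cauchy data and the chain rule give \eqref{eq:jet}.

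By conservation of the higher energies, $g_1:=G(\cdot,0)$ and $g_2:=G_\ell(\cdot,0)$ are bounded by $C\|G_0\|_{C^\sigma}$ in $H^{\sigma-2}$ and $H^{\sigma-3}$, respectively. Since they are real,
\[
G(z,\ell)=\Re\int_{\R^{2J}}A(\xi)\,\ee^{\ii(\xi\cdot z+|\xi|\ell)}\dd\xi,
\qquad A:=(2\pi)^{-2J}\bigl(\widehat g_1-\ii\,\widehat g_2/|\xi|\bigr).
\]
This formula defines $G$ for all $\ell$. The functions $\widehat g_1,\widehat g_2$ are bounded, $1/|\xi|$ is locally integrable, and $\sigma-2>q+1+J$. The Cauchy--Schwarz inequality therefore gives
\[
\int(1+|\xi|)^{q+1}|A(\xi)|\dd\xi\le C\|G_0\|_{C^\sigma}.
\]
Riemann sums for the integral representing $G$ have the form \eqref{eq:waves}.
\end{proof}

\section{A Delay Equation with Negative Feedback}
\label{sec:delay}

Here we realize a multiple of $X$ exactly by a scalar delay equation. We then approximate its feedback by sums of decreasing functions of positive functionals.

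\subsection{The signal and the linear filter}

Since $X$ has no zeros, $M$ is covered by finitely many flow-box charts, whose coordinates $x_i$ may be taken positive. In each chart choose a compactly supported smooth function $\chi_0\ge0$, so that the sets $\{\chi_0>0\}$ cover $M$. List all the functions $\chi_0$ and $\chi_0\sqrt{x_i}$ as $A_1,\dots,A_J$, and let $O_j$ be the chart to which $A_j$ belongs. Then
\[
\bA:=(A_1^2,\dots,A_J^2):M\to\R^J\setminus\{0\}
\]
is an embedding. Fix a bounded tubular neighborhood $\cN$ of $\bA(M)$ with $0\notin\overline\cN$, and a smooth map $\pi_0:\cN\to M$ with $\pi_0\circ\bA=\mathrm{id}$. This fixes $J$ and $\sigma$. We measure and differentiate tangent vectors by means of the embedding $\bA$.

There are two parameters. We first choose $\eta>0$ small and then $\omega$ large. Constants may depend on $\eta$ unless stated otherwise, but depend on $\omega$ only if they carry the subscript $\omega$. We write $O(\omega^{-\infty})$ for a quantity that is $O(\omega^{-N})$ for every $N$.

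Let $\Phi^t$ be the flow of $\eta X$. Then $\|D\Phi^t\|\le\ee^{C_0\eta|t|}$, with $C_0$ independent of $\eta$. On $O_j$ there is a smooth function $\theta_j$ with $\eta X\theta_j=1$. For small $\eta$, every orbit segment of duration $5$ that meets $\operatorname{supp}A_j$ stays in a fixed compact subset of $O_j$. The signal is
\begin{equation}
g:=2\sum_{j=1}^JA_j\cos(j\omega\theta_j),\qquad \|g\|_{C^\sigma}\le C\omega^\sigma.
\label{eq:signal}
\end{equation}

For a kernel $K$ on $(0,\infty)$ and a function $f$ on $M$, set
\[
\|K\|_*:=\int_0^\infty\ee^s|K(s)|\dd s,\qquad
(K\star f)(p):=\int_0^\infty K(s)f(\Phi^{-s}p)\dd s.
\]
The norm $\|\cdot\|_*$ is submultiplicative under convolution, and $(K_1*K_2)\star f=K_1\star(K_2\star f)$. For small $\eta$ we have $\|f\circ\Phi^{-s}\|_{C^\sigma}\le C\ee^s\|f\|_{C^\sigma}$, and hence
\begin{equation}
\|K\star f\|_{C^\sigma}\le C\|K\|_*\|f\|_{C^\sigma}.
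\label{eq:star}
\end{equation}

Fix a smooth probability density $w$ that is positive exactly on $(1,2)$. Fix also $\chi\in C_c^\infty((1/2,3))$ with $0\le\chi\le1$ and $\chi=1$ on $[1,2]$. Put $w_j(s):=w(s)\ee^{\ii j\omega s}$ and $\widetilde A_j:=w\star A_j$. On the orbit segments involved we have $\theta_l(\Phi^{-s}p)=\theta_l(p)-s$. Repeated integration by parts in $s$ therefore gives
\begin{equation}
w_j\star g=\widetilde A_j\ee^{\ii j\omega\theta_j}+O(\omega^{-\infty}),
\qquad \chi\star g=O(\omega^{-\infty})
\qquad\text{in }C^\sigma(M).
\label{eq:demodulation}
\end{equation}

\begin{lemma}[A stable filter with a large positive kernel]
\label{lem:filter}
For large $\omega$ there are numbers $\kappa>0$ and $T>3$, a smooth kernel $L\ge0$ supported in $[0,T)$, and smooth complex kernels $B=(B_1,\dots,B_J)$ with the following properties.
\begin{enumerate}
\item[(i)] For some constants $C_1,c_1>0$, the kernel $B_0:=C_1\omega\chi$ satisfies
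\[
|B|\le B_0\qquad\text{and}\qquad L\ge c_1\omega^{\sigma+1}B_0.
\]
\item[(ii)] The solution of $R'+\kappa R+L*R=0$, $R(0)=1$, satisfies
\[
\|R\|_*\le C,\qquad |R(t)|\le C_\omega\ee^{-t},\qquad
\|R*B_j-w_j\|_*=O(\omega^{-\infty}).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $n:=\sigma+1$, $\kappa:=2+(n+1)\omega$, and
\[
L_\infty(s):=\sum_{i=1}^n\binom{n+1}{i+1}\omega^{i+1}E_i(s),
\qquad E_i(s):=\frac{s^{i-1}\ee^{-2s}}{(i-1)!}.
\]
In terms of Laplace transforms,
\[
\lambda+\kappa+\widehat L_\infty(\lambda)=\frac{(\lambda+2+\omega)^{n+1}}{(\lambda+2)^n}.
\]
The fundamental solution $R_\infty$ associated with $L_\infty$ thus has the transform
\[
\frac1{\lambda+2+\omega}\Bigl(1-\frac{\omega}{\lambda+2+\omega}\Bigr)^n,
\]
so $\|R_\infty\|_*\le2^n/\omega$. Let $T:=\omega+1$. Define $L$ by multiplying $L_\infty$ by a smooth cutoff that equals one on $[0,\omega]$ and is supported in $[0,T)$. Then $\|L-L_\infty\|_*=O(\omega^{-\infty})$. The equation $R=R_\infty+R_\infty*(L_\infty-L)*R$ gives $\|R-R_\infty\|_*=O(\omega^{-\infty})$. It follows that $\|R'\|_*<\infty$, which implies the pointwise bound on $R$.

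Set
\[
\widetilde B_j:=w_j'+\kappa w_j+L_\infty*w_j,\qquad B_j:=\chi\widetilde B_j.
\]
Then $R_\infty*\widetilde B_j=w_j$. The kernel $E_i$ vanishes to order $i-1$ at zero, so $i$ integrations by parts give $E_i*w_j=O(\omega^{-i})$. Hence $\widetilde B_j=O(\omega)$, which is the first inequality in (i). The second follows from the term $i=n$ of $L_\infty$.

For $s\le1$ we have $\widetilde B_j(s)=0$. For $s\ge2$, integration by parts in $E_i*w_j$ produces no boundary terms, so $\widetilde B_j(s)=O(\omega^{-\infty})s^n\ee^{-2s}$. Thus $\|B_j-\widetilde B_j\|_*=O(\omega^{-\infty})$, which completes the proof of (ii).
\end{proof}

\subsection{An invariant copy of the flow}

Let $E:=C([-T,0])$. For a function $y$ of time, write $y_t(s):=y(t+s)$. For $\varphi\in E$, set
\[
\langle K,\varphi\rangle:=\int_0^TK(s)\varphi(-s)\dd s,\qquad
z(\varphi):=\langle B,\varphi\rangle\in\C^J=\R^{2J},\qquad
\ell(\varphi):=\langle B_0,\varphi\rangle.
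\]
Define $\iota_0:M\to E$ by $\iota_0(p)(s):=(R\star g)(\Phi^sp)$. Let $Z:=z\circ\iota_0$ and $\Lambda:=\ell\circ\iota_0$. By \eqref{eq:signal}--\eqref{eq:demodulation} and Lemma~\ref{lem:filter}, in $C^\sigma(M)$,
\begin{equation}
\begin{aligned}
Z_j&=(R*B_j)\star g=\widetilde A_j\ee^{\ii j\omega\theta_j}+O(\omega^{-\infty}),\\
\Lambda&=R\star(B_0\star g)=O(\omega^{-\infty}).
\end{aligned}
\label{eq:features}
\end{equation}

Write $\bs(z):=(|z_1|^2,\dots,|z_J|^2)$ and $\widetilde\bA:=(\widetilde A_1^2,\dots,\widetilde A_J^2)$. Then $\bs\circ Z=\widetilde\bA+O(\omega^{-\infty})$ in $C^\sigma$, and $\widetilde\bA=\bA+O(\eta)$ in $C^\sigma$ as $\eta\to0$. Thus $\pi_0\circ\bs\circ Z$ and $\pi_0\circ\widetilde\bA$ are diffeomorphisms close to the identity. Define
\[
\pi:=(\pi_0\circ\bs\circ Z)^{-1}\circ\pi_0,\qquad
\widetilde\pi:=(\pi_0\circ\widetilde\bA)^{-1}\circ\pi_0.
\]
On compact subsets of $\cN$, the map $\pi$ is bounded in $C^\sigma$ and differs from $\widetilde\pi$ by $O(\omega^{-\infty})$ in $C^1$. Moreover,
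\begin{equation}
\pi\circ\bs\circ z\circ\iota_0=\mathrm{id}.
\label{eq:left-inverse}
\end{equation}
In particular, $\iota_0$ is an embedding.

Choose $\vartheta\in C_c^\infty(\cN)$ equal to one near $\bA(M)$, independently of $\eta$ and $\omega$. Put
\[
G_0:=\bigl(\vartheta\cdot(g\circ\pi)\bigr)\circ\bs,\qquad
H:=\bigl(\vartheta\cdot(\Lambda\circ\pi)\bigr)\circ\bs.
\]
These functions are supported in a fixed ball and vanish near $z=0$. They satisfy
\begin{equation}
\|G_0\|_{C^\sigma}\le C\omega^\sigma,\qquad \|H\|_{C^\sigma}=O(\omega^{-\infty}).
\label{eq:G0}
\end{equation}
Let $G$ be given by Lemma~\ref{lem:waves}. Our delay equation is
\begin{equation}
y'(t)=-\kappa y(t)+F(y_t),\qquad
F(\varphi):=-\langle L,\varphi\rangle+G\bigl(z(\varphi),\ell(\varphi)\bigr).
\label{eq:delay}
\end{equation}
Set $\tau:=2T$, and let $f:E\to E$ be the time-$\tau$ map of \eqref{eq:delay}.

\begin{lemma}[Exact realization]
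\label{lem:exact}
Let $\eta$ be small and $\omega$ large. For each $p\in M$, the curve $\iota_0(\Phi^tp)$ is a solution of \eqref{eq:delay}. The embedding $\iota_0$ and the point $0\in E$ are $q$-attracting for $f$.
\end{lemma}

\begin{proof}
Write $p(t):=\Phi^tp$. The function $y(t):=(R\star g)(p(t))$ satisfies
\[
y'+\kappa y+\langle L,y_t\rangle=g(p(t)).
\]
By \eqref{eq:left-inverse}, $\Lambda=H\circ Z$ and $g=G_0\circ Z$. Hence \eqref{eq:jet} gives $G(Z,\Lambda)=g$, which proves invariance.

It also follows from \eqref{eq:jet} that $G$ and its gradient vanish at the origin. So zero is an equilibrium, with linearization $y'+\kappa y+\langle L,y_t\rangle=0$. This equation is exponentially stable by Lemma~\ref{lem:filter}(ii). It remains to prove that $\iota_0$ is $q$-attracting.

\emph{Step 1: an integral equation.} Let $\widetilde y$ solve the variational equation along $\iota_0(p(t))$, with $\|\widetilde y_0\|_E\le1$. By \eqref{eq:jet}, this equation is
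\[
\widetilde y'+\kappa\widetilde y+\langle L,\widetilde y_t\rangle=\mathrm dg\,\xi(t),
\]
where
\[
\xi(t):=\sum_j2\Re\bigl(\overline{Z_j}\,z_j(\widetilde y_t)\bigr)\,\partial_j\pi(\bs(Z))\in T_{p(t)}M,
\]
and $Z$ is evaluated at $p(t)$. Put $\xi(t):=0$ for $t<0$. Variation of constants gives
\begin{equation}
\Bigl|\widetilde y(t)-\int_0^\infty R(s)\,\mathrm dg\,\xi(t-s)\dd s\Bigr|\le C_\omega\ee^{-t},
\qquad t\ge-T.
\label{eq:variation}
\end{equation}
Consequently,
\begin{equation}
\xi(t)=\cK\xi(t)+\varrho(t),\qquad |\varrho(t)|\le C_\omega\ee^{-t},\qquad t\ge0,
\label{eq:integral}
\end{equation}
where
\[
\cK\xi(t):=\sum_j2\Re\Bigl(\overline{Z_j}\int_0^\infty(R*B_j)(s)\,\mathrm dg\,\xi(t-s)\dd s\Bigr)\partial_j\pi(\bs(Z)).
\]
Call $\xi^0(t)=D\Phi^t\xi^0(0)$, $t\in\R$, a \emph{tangent solution}. Differentiating \eqref{eq:left-inverse} shows that $\xi^0=\cK\xi^0$. Thus \eqref{eq:integral} remains true, with the same $\varrho$, after any tangent solution is subtracted from $\xi$.

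\emph{Step 2: averaging.} Let $\xi$ be any of these solutions of \eqref{eq:integral}, and set
\[
[\xi]_t:=\sup_{s\ge0}\ee^{-s}|\xi(t-s)|,\qquad
\mathbf v_j:=2\widetilde A_j\,(\partial_j\widetilde\pi)\circ\widetilde\bA.
\]
Each $\mathbf v_j$ is a smooth vector field on $M$, independent of $\omega$. By \eqref{eq:features} and Lemma~\ref{lem:filter}(ii),
\begin{equation}
\xi(t)=\cK_1\xi(t)+O(\omega^{-\infty})[\xi]_t+\varrho(t),\qquad t\ge0,
\label{eq:K1-equation}
\end{equation}
where
\begin{equation}
\cK_1\xi(t):=\sum_j\mathbf v_j(p(t))\int w(t-t')\cos\bigl(j\omega\theta_j(p(t'))\bigr)\,\mathrm dg\,\xi(t')\dd t'.
\label{eq:K1}
\end{equation}
Here we used $\theta_j(p(t))-(t-t')=\theta_j(p(t'))$, which holds whenever $\mathbf v_j(p(t))w(t-t')\ne0$. The variable $t$ enters \eqref{eq:K1} only through $\mathbf v_j(p(t))w(t-t')$. Hence $\cK_1\xi$ and its first three time derivatives are $O(\omega)[\xi]_t$.

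Next,
\[
\mathrm dg=2\sum_l\bigl(\cos(l\omega\theta_l)\,\mathrm dA_l-l\omega A_l\sin(l\omega\theta_l)\,\mathrm d\theta_l\bigr).
\]
Along the orbit segment in \eqref{eq:K1}, the form $\cos(j\omega\theta_j)\,\mathrm dg$ therefore equals $\mathrm dA_j$ plus finitely many oscillatory terms. Each of them is $\ee^{\ii\nu\omega t'}$, with $\nu$ a nonzero integer, times an amplitude that is $O(\omega)$ together with its time derivatives. The large part of $\mathrm dg$ contributes no nonoscillatory term, because $2\cos(j\omega\theta_j)\sin(j\omega\theta_j)=\sin(2j\omega\theta_j)$.

Let $t\ge2$, and substitute \eqref{eq:K1-equation} for $\xi(t')$ in the oscillatory terms. Three integrations by parts bound the contribution of $\cK_1\xi$ by $O(\omega^{-1})[\xi]_t$. We obtain
\[
\Bigl|\xi(t)-\sum_j\mathbf v_j(p(t))\int w(s)\,\mathrm dA_j\,\xi(t-s)\dd s\Bigr|
\le C\omega^{-1}[\xi]_t+C_\omega\ee^{-t}.
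\]
Since $\pi_0\circ\bA=\mathrm{id}$, we have $\sum_j\mathbf v_j\otimes\mathrm dA_j\to\mathrm{id}$ uniformly as $\eta\to0$. So the map $\sum_j\mathbf v_j(p(t))\,(\mathrm dA_j)_{p(t-s)}$ differs from $D\Phi^s$ by $o(1)$ as $\eta\to0$, uniformly in $p$, $t$ and $s\in[1,2]$. Given $\epsilon>0$, we can thus choose $\eta$ small and then $\omega$ large so that
\begin{equation}
\Bigl|\xi(t)-\int w(s)D\Phi^s\xi(t-s)\dd s\Bigr|\le\epsilon N_\xi(t),\qquad t\ge2,
\label{eq:renewal}
\end{equation}
where $N_\xi(t):=[\xi]_t+\epsilon^{-1}C_\omega\ee^{-t}$.

\emph{Step 3: contraction.} Consider the renewal equation $\overline\zeta(t)=\int w(s)\overline\zeta(t-s)\dd s$. All values of a solution on $[t+10,t+12]$ are averages of its values on $[t-2,t]$. The averaging densities have a common positive lower bound on $[t-1,t]$, because the eightfold convolution of $w$ is positive on $(8,16)$. Hence the solution stays in the convex hull of its data and converges to a constant at some rate $\gamma\in(0,1)$ depending only on $w$.

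In this step $C$ depends only on $w$. Let $t_1\ge2$, let $T_1\ge1$ be an integer, and assume $\ee^{C_0\eta(T_1+2)}\le2$. Put $\zeta(t):=D\Phi^{t_1-t}\xi(t)\in T_{p(t_1)}M$. Let $\overline\zeta$ solve the renewal equation for $t>t_1$ with the same values as $\zeta$ on $[t_1-2,t_1]$. Its limit $\zeta_\infty$ satisfies
\[
|\zeta_\infty|\le CN_\xi(t_1),\qquad
|\overline\zeta(t)-\zeta_\infty|\le C\ee^{-\gamma(t-t_1)}N_\xi(t_1).
\]
Applying \eqref{eq:renewal} on successive unit intervals gives
\[
\sup|\zeta-\overline\zeta|\le2T_1\epsilon\sup N_\xi,
\qquad
\sup N_\xi\le CN_\xi(t_1)+2\sup|\zeta-\overline\zeta|,
\]
with suprema over $[t_1,t_1+T_1]$. If $T_1\epsilon\le1/8$, it follows that $|\zeta-\overline\zeta|\le CT_1\epsilon N_\xi(t_1)$ there. For the tangent solution $\xi^0(t):=D\Phi^{t-t_1}\zeta_\infty$ we conclude that
\[
N_{\xi-\xi^0}(t_1+T_1)\le C\bigl(\ee^{-\gamma T_1}+T_1\epsilon\bigr)N_\xi(t_1).
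\]
Choose $T_1$ and then $\epsilon$ so that this factor is at most $1/2$. These choices precede those of $\eta$ and $\omega$.

The difference $\xi-\xi^0$ satisfies \eqref{eq:renewal} again, so the argument can be iterated. For each $t=2+iT_1$, $i\in\mathbb N$, we find a tangent solution $\xi^0$ with $[\xi-\xi^0]_t\le C_\omega2^{-t/T_1}$. By \eqref{eq:variation},
\[
\|\widetilde y_t-D\iota_0\,\xi^0(t)\|_E\le C_\omega2^{-t/T_1}.
\]
The linearized evolution is bounded on bounded time intervals and preserves tangent vectors. So the distance from $\widetilde y_t$ to the tangent space satisfies the same bound for all $t\ge0$. This gives \eqref{eq:attracting}, provided that $qC_0\eta<(\log2)/T_1$.
\end{proof}

\subsection{Monotonicity of the feedback}

We now use the size of $L$.

\begin{lemma}[Approximation by decreasing sigmoids]
\label{lem:network}
For large $\omega$, the functional $F$ is a limit, in $C^q$ on bounded subsets of $E$, of functionals
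\begin{equation}
\widetilde F(\varphi)=\mu+\gamma_0\ee^{-\langle h_0,\varphi\rangle}
+\sum_{l=1}^{n_0}\frac{\gamma_l}{1+Q_l\ee^{\langle h_l,\varphi\rangle}},
\qquad \mu\in\R,\quad\gamma_l\ge0,\quad Q_l>0.
\label{eq:network}
\end{equation}
Here the kernels $h_l$ are smooth, nonnegative and supported in $[0,T)$, and $h_l=0$ on $[0,1/2]$ for $l\ge1$.
\end{lemma}

\begin{proof}
Replace $G$ by a sum \eqref{eq:waves}, and let $K_l:=\mathbf n_l\cdot B+B_0$. By Lemma~\ref{lem:filter}(i), $0\le K_l\le2B_0$. The resulting functional is
\[
-\langle K_0,\varphi\rangle+\sum_{l\ge1}f_l(\langle K_l,\varphi\rangle),
\]
where
\[
f_l(x):=c_l\cos(\lambda_lx+t_l)-|c_l|\lambda_lx,\qquad
K_0:=L-\sum_{l\ge1}|c_l|\lambda_lK_l.
\]
Each $f_l$ is nonincreasing. By \eqref{eq:waves}, \eqref{eq:G0} and Lemma~\ref{lem:filter}(i),
\[
K_0\ge(c_1\omega^{\sigma+1}-C\omega^\sigma)B_0\ge0.
\]

For the linear term, use $-x=\lim_{\epsilon\to0^+}(\ee^{-\epsilon x}-1)/\epsilon$. On a bounded interval, $f_l(x)$ equals a constant plus $\int\mathbf 1_{\{x<x'\}}\varpi(x')\dd x'$, where $\varpi\ge0$ is a smooth compactly supported cutoff of $-f_l'$. Replace the indicator by $(1+\ee^{(x-x')/\epsilon})^{-1}$. This amounts to convolution with an approximate identity, so it converges in $C^q$ as $\epsilon\to0$. Finally, replace the integral by a Riemann sum.
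\end{proof}

From now on $\eta$ and $\omega$ are fixed so that Lemmas~\ref{lem:exact} and~\ref{lem:network} hold.

\section{Proofs of the Main Results}
\label{sec:proof}

We transfer the manifold and the stable equilibrium of Lemma~\ref{lem:exact} to a patch model, and then to \eqref{eq:model}.

\subsection{A row of prey patches}

Consider $P$ prey patches in a row and one predator population:
\begin{equation}
\left\{
\begin{aligned}
U_i'&=\lambda_i^-(U_{i-1}-U_i)+\lambda_i^+(U_{i+1}-U_i)
+U_i(\rho_i-\alpha_iU_i-\beta_iV),\quad 1\le i\le P,\\
V'&=V\Bigl(\rho_0+\sum_{i=1}^P\gamma_iU_i-\kappa V\Bigr).
\end{aligned}
\right.
\label{eq:patch}
\end{equation}
Here $\lambda_1^-=\lambda_P^+=0$, the $\rho_i$ are real, and all other coefficients are positive. Call such a system \emph{admissible} if its time-$\tau$ map has, in the open positive orthant, a $q$-attracting point and a $q$-attracting embedding of $M$ whose induced field $Y$ satisfies $\|Y-\eta X\|_{C^k}<\eta\varepsilon$. By Lemmas~\ref{lem:persistence} and~\ref{lem:transfer}, this is an open condition on the coefficients.

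\begin{lemma}[Realization by a patch model]
\label{lem:patch}
There is an admissible system \eqref{eq:patch}.
\end{lemma}

\begin{proof}
\emph{Step 1: transport along a chain.} Fix a functional \eqref{eq:network}. Put $Q_0:=1$ and $\alpha^0:=0$. For $l\ge1$, let $\alpha^l$ be a smooth probability density supported in $(0,1/2)$. For $\varphi\in E$ and $s\in[0,T]$, define
\[
W^l(\varphi,s):=\Bigl[Q_l\exp\Bigl(\int_0^Th_l(s+s')\varphi(-s')\dd s'\Bigr)
+\int_s^T\alpha^l(s')\dd s'\Bigr]^{-1}.
\]
Then $\widetilde F(\varphi)=\mu+\sum_l\gamma_lW^l(\varphi,0)$. For bounded $\varphi$, the function $W^l$ is bounded away from zero and has bounded derivatives of all orders in $(\varphi,s)$. Moreover, $\int_s^T\alpha^l=0$ wherever $h_l(s)\ne0$. It follows that for continuous $y$ the function $W(t,s):=W^l(y_t,s)$ solves
\[
W_t=W_s-h_l(s)y(t)W-\alpha^l(s)W^2,\qquad W(t,T)=1/Q_l.
\]

Let $s_i:=T(1-i/N)$ and $U_0^l:=1/Q_l$. We discretize this equation as
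\begin{equation}
\left\{
\begin{aligned}
(U_i^l)'&=\tfrac NT(U_{i-1}^l-U_i^l)-h_l(s_i)\,y\,U_i^l-\alpha^l(s_i)(U_i^l)^2,
\quad1\le i\le N,\\
y'&=\mu-\kappa y+\sum_{l=0}^{n_0}\gamma_lU_N^l.
\end{aligned}
\right.
\label{eq:chain}
\end{equation}

\emph{Step 2: convergence of the time-$\tau$ maps.} Write $U:=(U_i^l)_{i\ge1}$ and $W_N(\varphi):=(W^l(\varphi,s_i))_{i\ge1}$, and use the maximum norm. Define
\[
\begin{aligned}
f_1(\varphi,\varrho)&:=\bigl(\varphi(0),\,W_N(\varphi)+N^{-1/2}\varrho\bigr),\\
f_2(y(0),U(0))&:=\bigl(y_\tau,\,N^{1/2}(U(\tau)-W_N(y_\tau))\bigr),
\end{aligned}
\]
where $(y,U)$ solves \eqref{eq:chain}. We let $\varrho$ range over $\ell^\infty$: the map $f_1$ ignores the superfluous coordinates, and $f_2$ sets them equal to zero. Then $f_1\circ f_2$ is the time-$\tau$ map of \eqref{eq:chain}, while $f_2\circ f_1$ acts on the fixed space $E\times\ell^\infty$.

Let $(\varphi,\varrho)$ lie in a bounded set, and start \eqref{eq:chain} at $f_1(\varphi,\varrho)$. For large $N$, $U$ is positive. Hence $y$ is bounded below on $[0,\tau]$. The maximum principle then bounds $U$ above, and so $y$ is bounded above too. These bounds are independent of $N$. The linear migration terms generate a contraction semigroup, and the reaction terms are polynomials with bounded coefficients. By Gronwall's inequality, the derivatives of each order of $y_\tau$ and $U(\tau)$ with respect to $(\varphi,\varrho)$ are also bounded independently of $N$.

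Extend $y$ to $[-T,0]$ by $\varphi$. The errors $\Delta_i(t):=U_i^l(t)-W^l(y_t,s_i)$ satisfy
\[
\Delta_i'=\tfrac NT(\Delta_{i-1}-\Delta_i)+O(1)\Delta_i+O(N^{-1}),
\qquad\Delta_0=0,\qquad\Delta_i(0)=O(N^{-1/2}).
\]
By comparison,
\[
|\Delta_i(t)|\le CN^{-1/2}\,\ee^{-Nt/T}\sum_{j<N}\frac{(Nt/T)^j}{j!}+CN^{-1},
\qquad0\le t\le\tau.
\]
Thus $\Delta_i=O(N^{-1/2})$ on $[0,\tau]$. At $t=\tau=2T$, Chebyshev's inequality for the Poisson law of mean $2N$ gives $\Delta_i(\tau)=O(N^{-1})$.

Let $\widetilde f$ be the time-$\tau$ map of $y'=-\kappa y+\widetilde F(y_t)$. The first bound on $\Delta_i$ and Gronwall's inequality give $y_\tau=\widetilde f(\varphi)+O(N^{-1/2})$. By \eqref{eq:interpolation}, in $C^q$ on bounded sets,
\[
y_\tau-\widetilde f(\varphi)=O(N^{-1/3}),\qquad
N^{1/2}\bigl(U(\tau)-W_N(y_\tau)\bigr)=O(N^{-1/6}).
\]

\emph{Step 3: persistence.} By Lemma~\ref{lem:network}, $\widetilde f$ can be made arbitrarily $C^q$-close to $f$ on bounded sets. Choosing $\widetilde F$ and then $N$, we make $f_2\circ f_1$ arbitrarily close to $(\varphi,\varrho)\mapsto(f(\varphi),0)$. By Lemmas~\ref{lem:exact} and~\ref{lem:persistence}, it has a $q$-attracting point near $(0,0)$ and a $q$-attracting embedding $\widehat\iota=(\iota_1,\iota_2)$ that is $C^q$-close to $(\iota_0,0)$.

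By Lemma~\ref{lem:transfer}(i) and (ii), their images under $f_1$ are $q$-attracting and invariant for \eqref{eq:chain}, and $U>0$ on both. Let $Y$ be the field induced by $f_1\circ\widehat\iota$. On this invariant manifold, $f_2$ maps the state at time $t-\tau$ to the point of $\widehat\iota(M)$ that lies over the state at time $t$. Thus $\iota_1(\Phi_Y^tp)=y_t$. Since $\frac{\mathrm d}{\mathrm dt}z(y_t)=\langle B',y_t\rangle$, we have
\[
D(z\circ\iota_1)\,Y=\langle B',\iota_1\rangle,\qquad
D(z\circ\iota_0)\,\eta X=\langle B',\iota_0\rangle.
\]
The map $z\circ\iota_0$ is an immersion by \eqref{eq:left-inverse}. Hence we can arrange that $\|Y-\eta X\|_{C^k}<\eta\varepsilon$.

\emph{Step 4: the Lotka--Volterra form.} We make three changes. First, replace each constant $U_0^l$ by a variable satisfying
\[
(U_0^l)'=\rho_*U_0^l(1-Q_lU_0^l).
\]
The old system is recovered on the invariant subspace $U_0^l=1/Q_l$. The new linearization is block triangular, with the additional diagonal block $-\rho_*\,\mathrm{Id}$. So \eqref{eq:attracting} is preserved for large $\rho_*$.

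Second, multiply the equation for $y$ by $1+\epsilon y$ with $\epsilon>0$ small. This is a small perturbation. In the variable $V:=1+\epsilon y$, which is positive near the two invariant sets, the equation reads
\[
V'=V\Bigl(\kappa+\epsilon\mu+\epsilon\sum_l\gamma_lU_N^l-\kappa V\Bigr).
\]
Also $-h_l(s_i)y=\epsilon^{-1}h_l(s_i)(1-V)$. Listing the chains $U_0^l,\dots,U_N^l$ one after another, we obtain a system \eqref{eq:patch} in which the coefficients required to be positive are nonnegative.

Third, replace those that vanish by small positive numbers. By Lemmas~\ref{lem:persistence} and~\ref{lem:transfer}, the resulting system is admissible.
\end{proof}

\subsection{Construction of the growth rates}

Fix an admissible system \eqref{eq:patch}. Choose disjoint closed intervals $I_1,\dots,I_P$ of positive length in $[0,1]$, ordered from left to right, with $0\in I_1$ and $1\in I_P$. Let $\Gamma_i$ be the gap between $I_i$ and $I_{i+1}$.

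Given positive functions $\phi,\psi$ on $[0,1]$ and positive numbers $\sk_1,\dots,\sk_{P-1}$, put $\sm_i:=\int_{I_i}\phi^2$ and $\Psi:=\int_0^1\psi^2$. Define
\begin{equation}
\begin{gathered}
\widetilde\lambda_i^+:=\frac{\sk_i}{\sm_i},\qquad
\widetilde\lambda_{i+1}^-:=\frac{\sk_i}{\sm_{i+1}},\qquad
\widetilde\alpha_i:=\frac a{\sm_i}\int_{I_i}\phi^3,\qquad
\widetilde\beta_i:=\frac b{\sm_i}\int_{I_i}\phi^2\psi,\\
\widetilde\gamma_i:=\frac c\Psi\int_{I_i}\phi\psi^2,\qquad
\widetilde\kappa:=\frac e\Psi\int_0^1\psi^3.
\end{gathered}
\label{eq:moments}
\end{equation}

\begin{lemma}[Profiles with prescribed moments]
\label{lem:profiles}
For every sufficiently small $e>0$ there are $\sk_i>0$ and smooth positive functions $\phi,\psi$, constant near $0$ and $1$, such that \eqref{eq:patch}, with the coefficients \eqref{eq:moments} and the same $\rho_i$, is admissible.
\end{lemma}

\begin{proof}
Choose $M_i>0$ recursively so that $M_i\lambda_i^+=M_{i+1}\lambda_{i+1}^-$. Define $\epsilon$ by $\epsilon^3=e\sum_i\gamma_i/(c\kappa)$, and put $\sk_i:=\epsilon^2M_i\lambda_i^+$. Start from the step functions
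\[
\phi=\epsilon(M_i/|I_i|)^{1/2},\quad\psi=\beta_i/b\quad\text{on }I_i,
\qquad\phi=\psi=1\quad\text{on the gaps}.
\]
Let $\Psi_0$ be the integral of this $\psi^2$, which does not depend on $\epsilon$. We modify the functions on two disjoint subintervals in the interior of each $I_i$. On the first, of length $\epsilon^5\alpha_iM_i/a$, set $\phi=\epsilon^{-1}$. On the second, of length $\epsilon^9\gamma_i\Psi_0/c$, set $\phi=\epsilon^{-1}$ and $\psi=\epsilon^{-4}$. Then
\[
\begin{aligned}
\sm_i&=\epsilon^2M_i+O(\epsilon^3),
&\Psi&=\Psi_0+O(\epsilon),\\
a\int_{I_i}\phi^3&=\epsilon^2\alpha_iM_i+O(\epsilon^3),
&c\int_{I_i}\phi\psi^2&=\gamma_i\Psi_0+O(\epsilon),\\
b\int_{I_i}\phi^2\psi&=\epsilon^2\beta_iM_i+O(\epsilon^3),\qquad
&e\int_0^1\psi^3&=\kappa\Psi_0+O(\epsilon^3).
\end{aligned}
\]
So the coefficients \eqref{eq:moments} converge to those of \eqref{eq:patch} as $e\to0$. Admissibility is an open condition, so it holds for small $e$ and survives a sufficiently fine mollification of $\phi$ and $\psi$.
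\end{proof}

Fix such $e,\phi,\psi,\sk_i$. Let $\Theta^t$ be the flow of the patch system in Lemma~\ref{lem:profiles}. For small $\delta>0$, choose a smooth function $\phi_\delta>0$ such that
\begin{equation}
\phi_\delta=\phi\ \text{ on each }I_i,\qquad
C^{-1}\delta\le\phi_\delta^2\le C\ \text{ on }[0,1],
\label{eq:barrier}
\end{equation}
and such that $\phi_\delta^2=\delta\sk_i|\Gamma_i|/d$ at all points of $\Gamma_i$ at distance at least $\delta$ from its ends. In particular, $\int_{\Gamma_i}\phi_\delta^2\le C\delta$. Let $\rho$ be a smooth function equal to $\rho_i$ on $I_i$. The growth rates are
\begin{equation}
r:=-d\,\frac{\phi_\delta''}{\phi_\delta}+\delta\rho,\qquad
m:=-D\,\frac{\psi''}\psi+\delta\rho_0.
\label{eq:rates}
\end{equation}
The substitution
\begin{equation}
u(t,x)=\delta\phi_\delta(x)U(\delta t,x),\qquad
v(t,x)=\delta\psi(x)V(\delta t,x)
\label{eq:substitution}
\end{equation}
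preserves the Neumann conditions and turns \eqref{eq:model} into
\begin{equation}
\left\{
\begin{aligned}
U_t&=\frac d{\delta\phi_\delta^2}(\phi_\delta^2U_x)_x+U(\rho-a\phi_\delta U-b\psi V),\\
V_t&=\frac D{\delta\psi^2}(\psi^2V_x)_x+V(\rho_0+c\phi_\delta U-e\psi V).
\end{aligned}
\right.
\label{eq:slow}
\end{equation}

\subsection{Reduction of the full system}

Let $S_\delta(t)$ be the semiflow of \eqref{eq:slow}. Define $\Pi:\cX\to\R^{P+1}$ by
\[
\Pi(U,V):=\Bigl(\frac1{\sm_1}\int_{I_1}\phi^2U,\ \dots,\ \frac1{\sm_P}\int_{I_P}\phi^2U,\ \frac1\Psi\int_0^1\psi^2V\Bigr).
\]
Let $\cI(U_1,\dots,U_P,V)\in\cX$ be the pair whose first component equals $U_i$ on $I_i$ and is affine on each gap, and whose second component is the constant $V$. Then $\Pi\cI=\mathrm{Id}$.

\begin{lemma}[Convergence to the patch model]
\label{lem:limit}
Let $K\subset\cX_+$ be compact. As $\delta\to0$, we have $S_\delta(t)\to\cI\,\Theta^t\,\Pi$ in $C^q$ on a neighborhood of $K$, uniformly for $t$ in compact subsets of $(0,\infty)$.
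\end{lemma}

\begin{proof}
Let $\cE_\delta(t)$ be the contraction semigroup on $\cX$ generated by the diffusion terms of \eqref{eq:slow}. Let $\mathsf A$ be the matrix of the migration terms of the patch system, acting as zero on $V$, and put $\cE_0(t):=\cI\ee^{t\mathsf A}\Pi$. We first show that
\begin{equation}
\|\cE_\delta(t)-\cE_0(t)\|\to0\quad\text{locally uniformly for }t>0.
\label{eq:semigroup}
\end{equation}

Let $U$ solve the first diffusion equation, with initial data of supremum norm at most one. The generator is self-adjoint and nonpositive in $L^2(\phi_\delta^2\dd x)$, so
\begin{equation}
\int_0^1\phi_\delta^2|\partial_t^jU|^2\le C_jt^{-2j},\qquad
\frac d\delta\int_0^1\phi_\delta^2U_x^2\le\frac Ct.
\label{eq:smoothing}
\end{equation}
The flux
\[
\mathsf q(t,x):=\frac d\delta\phi_\delta^2U_x=\int_0^x\phi_\delta^2U_t
\]
therefore satisfies $|\partial_t^j\mathsf q|\le C_jt^{-j-1}$. By \eqref{eq:barrier}, $|\partial_t^jU_x|\le C_jt^{-j-1}$ on $[0,1]$, with an additional factor $\delta$ on the intervals $I_i$. Together with \eqref{eq:smoothing}, this bounds each $\partial_t^jU$ in $C^1([0,1])$, locally uniformly for $t>0$.

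Take any sequence $\delta\to0$ and any sequence of such initial data. Along a subsequence, $U$ and $U_t$ converge locally uniformly on $(0,\infty)\times[0,1]$, and the weighted averages of the initial data over the $I_i$ converge. The limit of $U$ is a constant $U_i(t)$ on $I_i$. On $\Gamma_i$ the flux varies by $O(\delta)$. So the limit of $U$ is affine there, and $\mathsf q\to\sk_i(U_{i+1}-U_i)$. Integrating $\phi_\delta^2U_t=\mathsf q_x$ over $I_i$ gives
\[
\sm_iU_i'=\sk_i(U_{i+1}-U_i)+\sk_{i-1}(U_{i-1}-U_i),
\qquad\sk_0=\sk_P:=0.
\]

To identify the initial values, let $\zeta_i$ be the continuous function that equals one on $I_i$, vanishes on the other intervals, and is affine on the gaps. By \eqref{eq:smoothing} and the Cauchy--Schwarz inequality,
\[
\Bigl|\frac{\mathrm d}{\mathrm dt}\int_0^1\phi_\delta^2\zeta_iU\Bigr|
\le\frac C\delta\sum_j\Bigl(\int_{\Gamma_j}\phi_\delta^2\Bigr)^{1/2}
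\Bigl(\int_{\Gamma_j}\phi_\delta^2U_x^2\Bigr)^{1/2}\le Ct^{-1/2}.
\]
This bound is integrable at zero, so $U_i(0^+)$ is the limit of the initial averages. This proves \eqref{eq:semigroup} for the first component. The same argument, with one interval and no gaps, applies to the second.

Now let the initial datum $\mathbf x$ range over a bounded subset of $\cX_+$. By the maximum principle, $\mathbf x_\delta(t):=S_\delta(t)\mathbf x$ is bounded on bounded time intervals, uniformly in $\delta$. So is $\mathbf x_0(t):=\cI\Theta^t\Pi\mathbf x$. Let $\cF_\delta$ denote the reaction terms of \eqref{eq:slow}. Since $\int_{\Gamma_i}\phi_\delta\to0$, formulas \eqref{eq:moments} show that $\Pi\cF_\delta\cI$ converges to the reaction terms of the patch system, uniformly on bounded sets. Hence
\[
\begin{aligned}
\mathbf x_\delta(t)&=\cE_\delta(t)\mathbf x+\int_0^t\cE_\delta(t-s)\cF_\delta(\mathbf x_\delta(s))\dd s,\\
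\mathbf x_0(t)&=\cE_0(t)\mathbf x+\int_0^t\cE_0(t-s)\cF_\delta(\mathbf x_0(s))\dd s+o(1).
\end{aligned}
\]
By \eqref{eq:semigroup}, dominated convergence and Gronwall's inequality, $\mathbf x_\delta(t)\to\mathbf x_0(t)$ uniformly in $\mathbf x$ and locally uniformly for $t>0$.

Finally, $\cF_\delta$ is quadratic with uniformly bounded coefficients. So the derivatives of each order of $S_\delta(t)\mathbf x$ with respect to $\mathbf x$ are bounded uniformly in $\delta$. The conclusion follows from \eqref{eq:interpolation}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\iota_*$ and $\mathbf x_*$ be the $q$-attracting embedding and point for $\Theta^\tau$ given by Lemma~\ref{lem:profiles}. We have $\Theta^\tau=(\Theta^\tau\Pi)\circ\cI$. By Lemma~\ref{lem:transfer}(i), $\cI\iota_*$ and $\cI\mathbf x_*$ are $q$-attracting for $\cI\Theta^\tau\Pi$. Both lie in $\cX_+$.

By Lemmas~\ref{lem:limit} and~\ref{lem:persistence}, for small $\delta$ the map $S_\delta(\tau)$ has a $q$-attracting embedding of $M$ and a $q$-attracting point in $\cX_+$. By Lemma~\ref{lem:transfer}(ii) and (iii), both are invariant under $S_\delta(t)$, and the induced field $Y_\delta$ satisfies $\|Y_\delta-\eta X\|_{C^k}<\eta\varepsilon$.

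Fix such a $\delta$ and define $r,m$ by \eqref{eq:rates}. By \eqref{eq:substitution}, system \eqref{eq:model} realizes $Y:=Y_\delta/\eta$, with time factor $\delta\eta$. This proves (1). Assertion (2) follows from Lemma~\ref{lem:persistence} and the local Lipschitz continuity of $S_\delta(t)$ for $0\le t\le\tau$.

The invariant point is a positive equilibrium at which the linearized time-$\tau$ map has spectral radius less than one. It is therefore linearly asymptotically stable. It is unique by \cite[Theorem~4.1]{LGP}. This proves (3).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
A $C^k$ vector field without zeros is a $C^k$ limit of smooth ones. Hence (2) implies (1) by Theorem~\ref{thm:main}.

Conversely, suppose that \eqref{eq:model} realizes $Y$ and that $Y(p)=0$. Then $\iota(p)$ is a positive equilibrium, so $p$ is the only zero of $Y$ by \cite[Theorem~4.1]{LGP}. If $DY(p)\xi=0$, then $D\iota(p)\xi$ is fixed by the linearized semigroup, and thus lies in the kernel of the linearization. This kernel is trivial by \cite[Section~4]{LGP}, so $\xi=0$. The zero is therefore nondegenerate and has index $\pm1$. By the Poincar\'e--Hopf theorem, the Euler characteristic is $\pm1$, contrary to the hypothesis. Thus realized fields have no zeros, and (1) implies (2).
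\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:chaos}]
For (1), apply Theorem~\ref{thm:main} with $k=1$ to the suspension of a hyperbolic automorphism of the $2n$-torus with $n$ expanding directions. This is a transitive Anosov flow with positive entropy. By structural stability, so is every $C^1$-close flow. For (2), let $M$ be a disjoint union of $n$ circles.

The time-$t$ maps of \eqref{eq:model} depend continuously, in $C^q$ near compact subsets of $\cX_+$, on the six coefficients in $C([0,1])$. The last assertion therefore follows from Lemmas~\ref{lem:persistence} and~\ref{lem:transfer}.
\end{proof}

\end{document}
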